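# Influence of a vortex lattice on the mean free path of heat carriers in a layered superconductor

Claude

*Autonomous unpublished manuscript*

**Abstract.** The magnetic contribution $\ell_{mag}$ to the heat carrier mean free path is studied in the quasiclassical theory with a constant relaxation time. Every real-analytic vortex lattice of a d-wave superconductor, at any nonzero field, is proved to attenuate quasiparticles exponentially at almost every energy and in almost every direction. Thus no finite fraction of the carriers percolates ballistically, even through a perfect lattice, and $\ell_{mag}/\ell_0$ tends to zero as the zero-field mean free path $\ell_0$ grows. At weak field, $\ell_0/\ell_{mag}$ is shown to contain a term in $(1-T/T_c)^{1/2}$, the power reported for Bi-2212, on top of a regular background. Its amplitude and field dependence are calculated.

## 1. Introduction

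Once vortices enter a superconductor, the quasiparticles which carry heat are affected in several ways: (i) the superflow shifts their energy, (ii) the gap is depleted, and (iii) the varying order parameter causes Andreev reflection. The net effect is often summarized by a length $\ell_{mag}$, defined through

$$\frac{\alpha_0}{\alpha}=1+\frac{\ell_0}{\ell_{mag}},\tag{1}$$

where $\alpha$ and $\alpha_0$ are the thermal diffusivities with and without field.

Dorbolo and Ausloos [1] measured this ratio on Bi-2212 at 1 T and found $\ell_{mag}/\ell_0\propto\varepsilon^{-1/2}$, with $\varepsilon=1-T/T_c$. They compared this with the Aslamazov-Larkin law and proposed that the carriers percolate through the vortex network. The law was not derived. Moreover, superconducting fluctuations were found to give no singular correction to the thermal conductivity [2].

Whether carriers do cross a vortex lattice freely has received different answers. Kübert and Hirschfeld [3], who obtained $B\ln B$ terms from a local Doppler shift, attribute vortex scattering solely to departures from periodicity. Franz [4] likewise takes the Bloch theorem to forbid scattering by an ordered array. On the other hand, calculations designed for the vicinity of $H_{c2}$ [5], extended to the cuprates by Vekhter and Houghton [6], give a nonzero scattering rate in a periodic lattice. In [6] the normal Green function is replaced by its spatial average, which is uncontrolled at low field. Adachi et al. [7] removed this approximation numerically at a moderate purity. Golubov and Koshelev [8] treated dirty s-wave materials.

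The question amounts to the positivity of a Lyapunov exponent. Avila and Krikorian [9] proved positivity for *typical* members of the relevant class of matrix products, which does not decide the case of a given lattice. Related results at all couplings rely on an exactly solvable form [10] or on a jump of the potential [11]. A vortex lattice offers neither. Here we prove positivity for *every* analytic d-wave lattice, by continuing the direction of motion to complex values.

The model is set up in Sect. 2. In Sect. 3 the weak-field law is derived, the percolation question is settled, and both results are discussed.

## 2. Model and method

Consider a layer with a circular Fermi surface in a uniform perpendicular induction $B$. We put $\hbar=k_B=v_F=1$. The vortex density is $n=B/\Phi_0$, and the vector potential, including the electron charge, is $\mathbf a=(0,\pi nx)$.

The gap is $Y(\theta)\Delta(\mathbf r)$. For d-wave pairing $Y=\cos2(\theta-\theta_c)$, with $\theta_c$ arbitrary, and for s-wave pairing $Y=1$. We write $\Delta_M=\max|\Delta|$. On the line $\mathbf r+s\mathbf e$, with $\mathbf e=(\cos\theta,\sin\theta)$, a quasiparticle $\psi=(u,v)^T$ is governed by the Andreev Hamiltonian

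$$H=\begin{pmatrix}-i\partial_s-\mathbf e\cdot\mathbf a&Y\Delta\\ Y\Delta^*&i\partial_s-\mathbf e\cdot\mathbf a\end{pmatrix}.\tag{2}$$

As in [4], all other scattering is described by a constant width $\Gamma$, so that $\ell_0\propto1/\Gamma$ for small $\Gamma$. The in-plane thermal conductivity, averaged over the direction of the heat flux, is given by the Kubo bubble [4,12]. We evaluate it with the exact Green function $G=(z-H)^{-1}$, $z=E+i\Gamma$:

$$\frac{\kappa}{\kappa_n}=\int dE\,w(E)\,\langle F\rangle_\theta,\qquad w=\frac{3E^2}{4\pi^2T^3\cosh^2(E/2T)},\tag{3}$$

$$F(E,\theta)=\langle f\rangle_{\mathbf r},\qquad f=2\Gamma^3\int ds\,s^2\,\|G(s,0)\|^2 .\tag{4}$$

Here $\kappa_n$ is the normal-state value and $\|G\|^2={\rm tr}\,G^\dagger G$. The form (4) follows from ${\rm Tr}(\tau_3\,{\rm Im}G\,\tau_3\,{\rm Im}G)=\Gamma^2\,{\rm Tr}([s,G]^\dagger[s,G])$, normalized to $F=1$ for $\Delta=0$.

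The specific heat is dominated by phonons and is taken to be independent of $B$. For the quasiparticle channel, Eq. (1) then reads $\ell_0/\ell_{mag}=\kappa(0)/\kappa(B)-1$.

Two bounds will be needed. Let $\psi_\pm$ solve $H\psi=z\psi$ and decay at $\pm\infty$. Their Wronskian $W=u_+v_--u_-v_+$ is constant, and for $s>s'$

$$\|G(s,s')\|=\|G(s',s)\|=|\psi_+(s)|\,|\psi_-(s')|/|W| .$$

The fluxes $I_\pm=\pm(|u_\pm|^2-|v_\pm|^2)$ obey $I_\pm'=\mp2\Gamma|\psi_\pm|^2$. They are therefore positive and decay at least at the rate $2\Gamma$. In terms of the Riccati amplitudes [13] $\rho_+=v_+/u_+$ and $\rho_-=u_-/v_-$, both of modulus less than 1,

$$\mathcal T\equiv\frac{I_+I_-}{|W|^2}=\frac{(1-|\rho_+|^2)(1-|\rho_-|^2)}{|1-\rho_+\rho_-|^2}\le1 .\tag{5}$$

Eq. (2) gives $|\rho_+|'\ge2\Gamma|\rho_+|-\Delta_M(1-|\rho_+|^2)$. The right side can never be positive, since $|\rho_+|$ would then reach 1. With the same argument for $\rho_-$, this yields $|\psi_\pm|^2\le(1+\Delta_M^2/\Gamma^2)^{1/2}I_\pm$. Hence, uniformly in $E$,

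$$\|G(s,s')\|\le(1+\Delta_M^2/\Gamma^2)^{1/2}\,e^{-\Gamma|s-s'|}.\tag{6}$$

Next, the spatial average is translation invariant, so $F=4\Gamma^3\langle\iint_{s>0>s'}(s-s')\|G(s,s')\|^2\rangle_{\mathbf r}$. Integration by parts gives the second bound,

$$F=\Gamma\left\langle\mathcal T(0)\left[\int_0^\infty\frac{I_+(s)}{I_+(0)}ds+\int_{-\infty}^0\frac{I_-(s)}{I_-(0)}ds\right]\right\rangle_{\mathbf r}\le\langle\mathcal T\rangle_{\mathbf r}.\tag{7}$$

For a uniform gap $g$, Eq. (7) returns the known result [12]

$$F_0(E,g)=\frac{\Gamma}{2\,{\rm Im}\,\zeta}\left(1+\frac{|z|^2-g^2}{|\zeta|^2}\right),\qquad\zeta=\sqrt{z^2-g^2},\quad{\rm Im}\,\zeta>0 .\tag{8}$$

It tends to ${\rm Re}\sqrt{1-g^2/E^2}$ as $\Gamma\to0$. We call $K_0$ the zero-field value of (3), for which $g=|Y|\Delta_0$.

## 3. Results and discussion

### The weak-field law

Let $n\to0$ at fixed $T$ and $\Gamma$. Write $\mathbf Q=\nabla\arg\Delta-2\mathbf a$, and let $R$ be the distance to the nearest vortex. We assume the usual structure of a dilute lattice:

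- The vortex spacing is of order $n^{-1/2}$, $\Delta_M$ stays bounded, and there is no net flow, $\langle\mathbf Q\rangle_{\mathbf r}=0$.
- $\mathbf Q=\hat{\boldsymbol\varphi}/R+O(n^{1/2})$, with first and second derivatives $O(R^{-2})$ and $O(R^{-3})$.
- Outside cores of radius $\xi$, $|\Delta|^2=\Delta_0^2-\beta Q^2+O(R^{-3})$. The London model has $\beta=0$.

Then, at any temperature $0<T<T_c$,

$$\frac{\ell_0}{\ell_{mag}}=\frac{\pi n}{K_0}\ln\frac1{n\xi^2}\left[\frac1{16}\Big\langle\int dE\,w''\,(1-F_0)\Big\rangle_\theta+\beta\frac{\partial K_0}{\partial\Delta_0^2}\right]+O(n).\tag{9}$$

To show this, take a point with $R\gg\xi$. Choose a gauge in which $\Delta$ is real for $|s|<R/2$ and the diagonal potential is bounded elsewhere. On this segment the diagonal potential is the Doppler shift $V=\mathbf e\cdot\mathbf Q/2$. Let $H_{\mathbf r}$ be the uniform Hamiltonian with $V$ and $|\Delta|$ frozen at $s=0$. For all $s$,

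$$H-H_{\mathbf r}=sV'(0)+O\big((1+|s|)^3R^{-3}\big),\qquad V'(0)=O(R^{-2}).$$

Iterate the resolvent identity twice. By (6), all resulting integrals converge uniformly in $E$. The term of $f$ linear in $V'(0)$ vanishes, because $s\to-s$ combined with $u\leftrightarrow v$ preserves $H_{\mathbf r}$ and reverses $sV'(0)$. Therefore

$$f=F_0(E-V,|Y\Delta|)+O(R^{-3}).$$

The error and the cores each contribute $O(n)$ to the spatial average. Outside the cores, up to terms $O(n)$,

$$\langle V\rangle_{\mathbf r}=0,\qquad\langle Q^2\rangle_{\mathbf r}=8\langle V^2\rangle_{\mathbf r}=\pi n\ln(1/n\xi^2).$$

Expanding $F_0$ to order $Q^2$ and integrating twice by parts in $E$ gives (9), since $\int w''dE=0$. The local Doppler approximation of [3] is thus exact at order $B\ln B$ in this model.

We now evaluate the bracket for $\Gamma\to0$ and $\Delta_0\ll T$. In this limit $\int(1-F_0)\,dE=\pi g$ and $0\le1-F_0\le g^2/E^2$. As $w''(0)=3/(2\pi^2T^3)$,

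$$\int dE\,w''\,(1-F_0)=\frac{3g}{2\pi T^3}+O(g^2/T^4).$$

The limit $\Gamma\to0$ commutes with the derivative in (9). Indeed $g\partial_gF_0=-E\partial_EF_0-\Gamma\partial_\Gamma F_0$ by homogeneity. The first term can be integrated by parts, and by (8) the second is bounded and tends to zero for $|E|\neq g$. The substitution $p^2=E^2-g^2$ then gives

$$K_0=\frac3{4\pi^2T^3}\Big\langle\int\frac{p^2\,dp}{\cosh^2(\sqrt{p^2+g^2}/2T)}\Big\rangle_\theta=1-\frac{3\langle Y^2\rangle_\theta\Delta_0^2}{2\pi^2T^2}+\dots,$$

which is analytic in $\Delta_0^2$.

For d-wave pairing $\langle|Y|\rangle_\theta=2/\pi$ and $\langle Y^2\rangle_\theta=1/2$. Insert the mean-field gap $\Delta_0\simeq\Delta_1\varepsilon^{1/2}$, with $\beta$ regular at $T_c$. To logarithmic accuracy,

$$\frac{\ell_0}{\ell_{mag}}\simeq\frac3{16\pi}\,\frac B{\Phi_0}\left(\frac{\hbar v_F}{k_BT_c}\right)^2\ln\frac{\Phi_0}{B\xi^2}\left[\frac{\Delta_1}{k_BT_c}\,\varepsilon^{1/2}-4\beta+O(\varepsilon)\right].\tag{10}$$

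For London vortices this is the law $\ell_{mag}/\ell_0\propto\varepsilon^{-1/2}$, with its amplitude and field dependence. The coefficient of $\varepsilon^{1/2}$ does not depend on $\beta$.

### Absence of ballistic percolation

Percolation is tested in the opposite limit, $\Gamma\to0$ at fixed $\Delta(\mathbf r)$. The lattice may now have any shape and density, and any number of vortices per cell. Doubling the cell if needed, we take this number to be $2m$. With suitable axes, origin and unit of length,

$$\Delta(x,y+1)=\Delta(x,y),\qquad\Delta(x+b_1,y+b_2)=e^{4\pi imy}\Delta(x,y),\qquad nb_1=2m .\tag{11}$$

Let $\gamma(E,\theta)$ be the Lyapunov exponent of $H\psi=E\psi$, i.e. the inverse attenuation length due to the vortices alone.

**Theorem.** *Let $n>0$, and let $\Delta\not\equiv0$ be real-analytic and satisfy (11). For d-wave pairing, $\gamma(E,\theta)>0$ for almost every $(E,\theta)$. At every $T>0$,*

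$$\lim_{\Gamma\to0}\frac{\kappa(B)}{\kappa(0)}=0,\qquad\text{i.e.}\qquad\lim_{\ell_0\to\infty}\frac{\ell_{mag}}{\ell_0}=0 .\tag{12}$$

*The same holds for s-wave pairing if $\Delta$ has a nonzero component in the lowest Landau level.*

Analyticity holds for the Abrikosov solution and for any finite sum of Landau levels. By elliptic regularity it also holds for every lattice solution of the Ginzburg-Landau equation. No smallness of $\Delta$ is required.

The proof has six steps. If a set of directions of positive measure were transparent, the Andreev equation would have many Bloch solutions for all complex directions. This proves impossible near a gap node.

**(i) The return map.** Put $t=\tan\theta$ and $\nu=1/\cos\theta$. The Andreev equation becomes $\mathcal L\psi=0$, where

$$\mathcal L=\partial_x+t\partial_y-iM,\qquad M=\begin{pmatrix}\pi ntx+\nu E&-\nu Y\Delta\\ \nu Y\Delta^*&-\pi ntx-\nu E\end{pmatrix}.$$

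Let $S(x,y)$ solve $\partial_xS=iM(x,y+tx)S$ with $S(0,y)=1$, and let $J(y)={\rm diag}(e^{2\pi imy},e^{-2\pi imy})$. By (11), crossing one cell shifts $y$ by $\omega=tb_1-b_2$ and multiplies the spinor by

$$A(y)=J(y+\omega)^{-1}S(b_1,y).\tag{13}$$

For real $E$, $\theta$ and $y$, this matrix lies in $SU(1,1)\simeq SL(2,\mathbb R)$. It is analytic and 1-periodic in $y$. Since $S$ deforms to the identity as $x\to0$, $A$ is homotopic to $J^{-1}$ and so is not homotopic to a constant. This is where the magnetic flux enters.

Real vectors correspond to spinors $(u,u^*)$. For these, integrating $\partial_x\det(\psi,\partial_E\psi)=-2i\nu|u|^2$ along the trajectory gives

$$\partial_E\arg u(b_1)=\nu\,|u(b_1)|^{-2}\int_0^{b_1}|u|^2dx .$$

Thus $A$ turns every vector strictly monotonically as $E$ varies.

We use two results of Avila and Krikorian on such matrix products, or cocycles ([9], Theorems 1.7 and 1.8):

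- In a monotonic family of continuous $SL(2,\mathbb R)$ cocycles, smooth in the parameter, almost every member with zero Lyapunov exponent is $L^2$-conjugate to rotations.
- An analytic cocycle over an irrational rotation of the circle, not homotopic to a constant and $L^2$-conjugate to rotations, is analytically conjugate to rotations.

Let matrices act on the ratio $v/u$. Call $(E,\theta)$ *transparent* if there is a real-analytic periodic function $\rho$ with

$$|\rho(y)|<1,\qquad A(y)\cdot\rho(y)=\rho(y+\omega).\tag{14}$$

For irrational $\omega$, the quoted results show that almost every $E$ with $\gamma=0$ is transparent. The transparent set is measurable, being a countable union of closed sets by Montel's theorem. By Fubini's theorem it suffices to show that, for almost every $E$, the transparent directions have measure zero. We therefore fix $E$ and suppose that they have positive measure.

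**(ii) Continuation to complex directions.** This step combines the Fourier treatment of cocycles of nonzero degree [14] with the classical devices of a complex frequency [15] and a complex direction [16].

Let $\mathcal W_h$ be the Banach algebra of periodic functions with norm $\sum_j|\sigma_j|e^{2\pi h|j|}$, where $\sigma_j$ are the Fourier coefficients. Choose a solution $\rho_\theta$ of (14) for each transparent $\theta$. For some $h>0$, $\rho_\theta\in\mathcal W_h$ on a non-null set of $\theta$.

Take a countable base of open sets of $\mathbb R\times\mathcal W_h$. Discard each $\theta$ for which $(\theta,\rho_\theta)$ lies in a basic set visited only by a null set of directions. This removes a null set. We can thus pick $\theta_0$, with $\omega_0$ Diophantine, such that every neighbourhood of $(\theta_0,\rho_{\theta_0})$ is visited by a non-null set of directions.

With $\rho=\rho_{\theta_0}$, define

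$$Z=(1-|\rho|^2)^{-1/2}\begin{pmatrix}1&-\rho^*\\-\rho&1\end{pmatrix},\qquad\tilde A_\theta(y)=Z(y+\omega)A_\theta(y)Z(y)^{-1}.$$

At $\theta_0$, $\tilde A$ is diagonal with entries $e^{\mp i(2\pi my+\phi(y))}$, where $\phi$ is real-analytic and periodic. Since $\omega_0$ is Diophantine, an analytic diagonal rotation, which we absorb into $Z$, makes $\phi$ constant.

After reducing $h$, the entries of $\tilde A_\theta$ lie in $\mathcal W_h$ and are holomorphic for complex $\theta$ near $\theta_0$. For $\sigma=Z\cdot\rho_\theta$, Eq. (14) reads

$$\sigma(y+\omega)=\mu e^{4\pi imy}\sigma(y)+N_\theta(\sigma)(y),\qquad|\mu|=1.\tag{15}$$

The remainder $N$ is holomorphic in $(\theta,\sigma)$ and vanishes identically at $\theta_0$. On a fixed small ball of $\mathcal W_h$, its norm and Lipschitz constant are therefore $O(|\theta-\theta_0|)$.

All Fourier components of (15), except those with index $0,\dots,2m-1$, can be arranged as

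$$\begin{aligned}\sigma_j&=\mu^{-1}\big(e^{2\pi i(j+2m)\omega}\sigma_{j+2m}-N_{j+2m}\big),&&j\ge0,\\ \sigma_j&=e^{-2\pi ij\omega}\big(\mu\sigma_{j-2m}+N_j\big),&&j<0 .\end{aligned}\tag{16}$$

If ${\rm Im}\,\theta\ge0$, then ${\rm Im}\,\omega\ge0$ and every exponential in (16) has modulus at most 1. The part without $N$ then has norm at most $e^{-4\pi mh}<1$. So (16) is a uniform contraction of the ball for $\theta$ in a small closed upper half-disc around $\theta_0$. Its fixed point is holomorphic inside the half-disc and, by dominated convergence, continuous up to the boundary. The same is true of the $2m$ leftover quantities

$$c_j(\theta)=e^{2\pi ij\omega}\sigma_j-\mu\sigma_{j-2m}-N_j,\qquad0\le j<2m .$$

For a non-null set of real $\theta$, the function $Z\cdot\rho_\theta$ lies in the ball and solves (15). It must equal the fixed point, so all $c_j$ vanish there. By the boundary uniqueness theorem of F. and M. Riesz, they vanish identically. Hence (15) is solvable on an open set of *complex* directions. We take this set close to the real axis, so that the shifts of $y$ below stay within the strip of analyticity.

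**(iii) Bloch solutions.** For such a direction,

$$\tilde A(y)\begin{pmatrix}1\\ \sigma(y)\end{pmatrix}=e^{-2\pi imy+\Lambda(y)}\begin{pmatrix}1\\ \sigma(y+\omega)\end{pmatrix},\qquad\Lambda\in\mathcal W_h .$$

Since ${\rm Im}\,\omega>0$, the numbers $e^{2\pi ij\omega}-1$ with $j\ne0$ are bounded away from zero. We can thus write $\Lambda(y)=\Lambda_0+\Omega(y+\omega)-\Omega(y)$ with $\Omega\in\mathcal W_h$.

For any real $\mathbf k=(k_1,k_2)$, consider the equations

$$\vartheta(y+1)=e^{ik_1}\vartheta(y),\qquad\vartheta(y+\omega)=e^{\Lambda_0-ik_2-2\pi imy}\vartheta(y).$$

They have $m$ independent entire solutions, which are theta functions: $m$ Fourier coefficients are free, and the others follow with Gaussian decay. Each gives a spinor $\varphi=Z^{-1}(1,\sigma)^Te^\Omega\vartheta$ with $A(y)\varphi(y)=e^{ik_2}\varphi(y+\omega)$.

Then $\psi(x,y)=S(x,y-tx)\varphi(y-tx)$ solves $\mathcal L\psi=0$ for real $y$ and $0\le x\le b_1$. By (13) it extends to the plane with

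$$\psi(x,y+1)=e^{ik_1}\psi(x,y),\qquad\psi(x+b_1,y+b_2)=e^{ik_2}J(y)\psi(x,y).\tag{17}$$

For ${\rm Im}\,\theta>0$ the operator $\partial_x+t\partial_y$ is elliptic. With the conditions (17), $\mathcal L$ is therefore a holomorphic family of Fredholm operators from $H^1$ to $L^2$ on this whole half-plane. By the analytic Fredholm theorem, the dimension of its kernel takes its minimal value outside a discrete set. We have found $m$ solutions on an open set, so

$$\dim\ker\mathcal L\ge m\qquad\text{for all real }\mathbf k\text{ and all }\theta\text{ with }{\rm Im}\,\theta>0 .\tag{18}$$

**(iv) A constraint on the order parameter.** Let $D_q=\partial_x+t\partial_y-iq(\pi ntx+\nu E)$. Then $\mathcal L\psi=0$ means

$$D_1u=-i\nu Y\Delta v,\qquad D_{-1}v=i\nu Y\Delta^*u .\tag{19}$$

The $D_q$ are Landau-level ladder operators, since $[D_q,D_q^\dagger]=2\pi nq\,{\rm Im}\,t$. Let $P_1$, $P_2$ and $P_{-1}$ be the orthogonal projectors on $\ker D_1$, $\ker D_2$ and $\ker D_{-1}^\dagger$. For each $\mathbf k$, $P_1$ has rank $m$. Put

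$$\delta^2=\frac{|\nu Y|^2\Delta_M^2}{2\pi n\,{\rm Im}\,t},$$

and assume $\delta\le1/2$. With $L^2$ norms over one cell, the commutator and (19) give

$$\|v\|\le\delta\|u\|,\qquad\|u-P_1u\|\le\delta\|v\|\le\delta^2\|u\|,\qquad P_{-1}\Delta^*u=0 .$$

The last relation uses $\nu Y\ne0$, which holds for ${\rm Im}\,\theta>0$. The map $\psi\mapsto P_1u$ is thus injective on $\ker\mathcal L$, and by (18) it is onto $\ker D_1$. Consequently, for every $\mathbf k$,

$$\|P_{-1}\Delta^*P_1\|_{op}\le2\Delta_M\delta^2 .\tag{20}$$

We now average over $\mathbf k$. In the plane, for $q=1,2$, $\ker D_q$ consists of $e^{iq(\pi ntx^2/2+\nu Ex)}$ times entire functions of $y-tx$. This is a Fock space. Its reproducing kernel $P_q(\mathbf r,\mathbf r')$ is $qn/2$ times the $q$-th power of a Gaussian which does not depend on $q$. Hence $P_1(\mathbf r,\mathbf r')^2=(n/4)P_2(\mathbf r,\mathbf r')$.

Also, $-D_{-1}^\dagger$ is the complex conjugate of $D_1$, so $P_{-1}(\mathbf r',\mathbf r)=P_1(\mathbf r,\mathbf r')$. An average of traces over $\mathbf k$ is a trace per cell, whence

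$$\big\langle{\rm Tr}\,(P_1\Delta P_{-1}\Delta^*)\big\rangle_{\mathbf k}=\int_{cell}d\mathbf r\int d\mathbf r'\,\Delta^*(\mathbf r)P_1(\mathbf r,\mathbf r')^2\Delta(\mathbf r')=\frac n4\|P_2\Delta\|^2 .$$

By (20) the left side is at most $4m\Delta_M^2\delta^4$. Thus, with $C$ independent of $\theta$,

$$\|P_2\Delta\|\le C\,\frac{|\nu Y|^2}{{\rm Im}\,t}\qquad\text{whenever }\delta\le1/2 .\tag{21}$$

**(v) The contradiction.** For s-wave pairing let ${\rm Im}\,\theta\to\infty$. Then $t\to i$, $\nu\to0$, and $P_2$ tends to the projector on the lowest Landau level. Eq. (21) forces that component of $\Delta$ to vanish, contrary to the hypothesis.

For d-wave pairing choose a node $\theta_n$ with $\cos\theta_n\ne0$, and let $\theta=\theta_n+i\eta$ with $\eta\to0^+$. Both $|Y|$ and ${\rm Im}\,t$ are of order $\eta$, so (21) gives $\|P_2\Delta\|^2=O(\eta^2)$.

This norm can also be computed directly. Let $\Pi_\parallel$ and $\Pi_\perp$ be the components of $-i\nabla-2\mathbf a$ along and across the nodal direction. They obey $[\Pi_\parallel,\Pi_\perp]=2\pi in$. By the Stone-von Neumann theorem, $\Delta$ is represented by a square-integrable function $\hat\Delta(p)$ with values in $\mathbb C^{2m}$, on which $\Pi_\parallel=p$ and $\Pi_\perp=-2\pi in\,\partial_p$. In this representation

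$$D_2=i\nu\,\big(p\cosh\eta+2\pi n\sinh\eta\,\partial_p-2E\big).$$

Its kernel consists of constant vectors times $\exp[-(p-2E/\cosh\eta)^2/(4\pi n\tanh\eta)]$.

Since $\Delta$ is real-analytic, Cauchy's estimates give $\|\Pi_\perp^j\Delta\|\le C_1^{j+1}j!$ for some $C_1$. So $\hat\Delta$ is real-analytic too, and in particular bounded and continuous. Projecting on the narrowing Gaussian,

$$\|P_2\Delta\|^2=(8\pi^2n\eta)^{1/2}\big(|\hat\Delta(2E)|^2+o(1)\big).$$

This is $O(\eta^2)$ only if $\hat\Delta(2E)=0$. As $\hat\Delta$ is analytic and not identically zero, that happens only on a discrete set of energies. At every other energy the transparent directions have measure zero. By step (i), $\gamma>0$ almost everywhere.

**(vi) The conductivity.** Fix $\theta$ with $\omega$ irrational. The functions $\rho_\pm$ are bounded and holomorphic in $z$. For almost every $(E,\mathbf r)$ they therefore have limits as $\Gamma\to0$, and the limit of $1-\rho_+\rho_-$ is nonzero.

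Suppose that, at a given $E$, the limit satisfies $|\rho_+|\le r_0<1$ on a set of points $\mathbf r$ of positive measure. Along a trajectory this limit is transported by the transfer matrix at real energy. By Poincaré recurrence, almost every trajectory starting in the set returns to it at arbitrarily large distances. An $SU(1,1)$ matrix which maps one point of the disc $|\rho|\le r_0$ to another has a norm bounded in terms of $r_0$. Hence $\gamma(E,\theta)=0$.

It follows that $|\rho_+|\to1$, and so $\mathcal T\to0$, for almost every $(E,\theta,\mathbf r)$. By (3), (5), (7) and dominated convergence, $\kappa(B)/\kappa_n\to0$. Since $K_0$ has a positive limit, (12) follows. ∎

### Discussion

The theorem does not conflict with the Bloch theorem, because a line of irrational slope does not see a periodic potential. It does show that periodicity cannot be invoked to discard vortex scattering within the quasiclassical theory. A nonzero attenuation in a perfect lattice, as found approximately in [6], is thus not an artefact of spatial averaging.

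The order of limits matters here. Diffraction and the cyclotron bending of trajectories are neglected before $\ell_0$ is made large. The proof gives no rate for (12), and $\gamma$ may be very small at high energy or near the nodes.

Eq. (10) shows that the exponent of [1] can arise without percolation or critical fluctuations. The Doppler shift acts on an energy window of width $\Delta_0\propto\varepsilon^{1/2}$, and the singular term is proportional to that width.

Eq. (10) is not, however, a fit to the Bi-2212 data, for two reasons. First, the $O(n)$ remainder in (9) contains the core scattering and is not uniform in $\Gamma$, so it may matter at 1 T. Second, a pure power requires a negligible background. Near $T_c$ the weak-coupling gap equation keeps $\langle Y^2(V^2+Y^2|\Delta|^2/2)\rangle_\theta$ fixed, which gives $\beta=1/3$. The negative constant in (10) then dominates as $\varepsilon\to0$. This constant is proportional to $\partial K_0/\partial\Delta_0^2$, which a constant $\Gamma$ describes poorly in the cuprates, since it does not produce their conductivity hump below $T_c$.

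## 4. Conclusion

Two aspects of the magnetic mean free path have been settled in the quasiclassical theory with a constant relaxation time. At weak field and in the clean limit, the leading singular term of $\ell_0/\ell_{mag}$ near $T_c$ is proportional to $\varepsilon^{1/2}B\ln(\Phi_0/B\xi^2)$. It has an explicit amplitude and a local origin. At any fixed field, every analytic d-wave vortex lattice attenuates almost all quasiparticles, whatever its geometry and gap amplitude, so that no ballistic channel survives in the heat current. The rate at which $\ell_{mag}/\ell_0$ vanishes remains open. Diffusivity measurements at several low fields would test the field dependence in Eq. (10).
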